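\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\AA{\mathbb A}
\def\CC{\mathbb C}
\def\Om{\Omega}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\Div{{\rm Div}\,}
\def\dist{{\rm dist}}
\def\capa{{\rm cap}}
\def\into{\int_\Omega}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\title{The closure of equi-integrable elastic energies.
Applications to the optimal integrability condition
in the homogenization of elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the $\Gamma$-limits of equi-coercive linear elastic energies with equi-integrable coefficients, in dimension $N\geq3$. They are exactly the coercive lower semicontinuous quadratic functionals, local or not, which are bounded on test functions by $\int b\,|e(u)|^2dx$ for some integrable $b$. Each of them is attained by isotropic materials in which only Young's modulus varies. The same description holds, with $b$ in the corresponding class, under a bound in $L^\rho$ with $1<\rho<(N-1)/2$, or in $L\log^\theta L$ with $0<\theta<1$ if $N=3$. It extends to systems with at least two unknowns. In contrast, a bound in $L^{(N-1)/2}$ if $N\geq4$, or in $L\log L$ if $N=3$, forces the limit to be an integral functional on Lipschitz functions. The construction combines self-similar chains of levers with Brouwer's fixed point theorem.
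\end{abstract}

\tableofcontents

\section{Introduction}

Since the works of Spagnolo \cite{Spa} and of Murat and Tartar \cite{MuTa}, it has been known that the energies
\begin{equation}\label{FA}
F_{\AA}(u):=\into\AA Du:Du\,dx,\qquad u\in H^1_0(\Om)^M,\quad\Om\subset\RR^N,
\end{equation}
form a closed class under homogenization when the coefficients are uniformly bounded from below and from above. Without the upper bound this is false. In dimension three, highly conducting fibers produce nonlocal terms \cite{BeBo}, and stiff elastic fibers produce second gradient terms \cite{PiSe}. When no bound at all is imposed, Camar-Eddine and Seppecher found all the possible limits in dimension three, both in conduction \cite{CESe1} and in elasticity \cite{CESe2}.

One would like to know which condition on the size of the coefficients excludes these effects, and which limits appear when it is violated. For scalar problems ($M=1$), Carbone and Sbordone \cite{CaSb} proved that equi-integrability in $L^1$ gives a local limit. Their proof uses truncations and does not apply to systems. For $N=2$ a bound in $L^1$ is enough, also for systems \cite{BrCE,BrCa}. For $N\geq3$, Briane and Casado-D\'iaz treated in \cite{BrCa14} the coefficients whose $L^1$-distance to a bounded sequence tends to zero. Then, by means of a new div-curl lemma, they obtained in \cite{BrCa} a local limit under the condition
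\begin{equation}\label{BC}
|\AA_n|\ \mbox{ bounded in }L^\rho(\Om),\quad\rho>{N-1\over2}.
\end{equation}
This was extended to nonlinear energies in \cite{BCLP}. As observed in \cite{BrCa}, for $N=3$ condition \eqref{BC} is only slightly stronger than equi-integrability. This leads one to ask whether the Carbone-Sbordone theorem holds in three-dimensional elasticity. The exponent $(N-1)/2$ is known to be optimal for the local boundedness of solutions to scalar equations (see \cite{BeSc,AAKT}). However, in view of \cite{CaSb}, no scalar example can show that it is needed in homogenization.

\medskip
In this paper we show that in elasticity equi-integrability gives nothing beyond the obvious upper bound by the arithmetic mean of the coefficients. The following statement is refined in Theorem~\ref{thmclo} below.

\begin{Thm}\label{thmi1}
Let $\Om$ be a bounded connected Lipschitz open set of $\RR^N$, $N\geq3$. The $\Gamma$-limits in $L^2(\Om)^N$ of the equi-coercive elastic energies \eqref{FA} with equi-integrable coefficients are exactly the lower semicontinuous quadratic functionals $F$, with domain contained in $H^1_0(\Om)^N$, such that for some $c>0$ and some $b\in L^1(\Om)$,
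\begin{equation}\label{voigt}
\left\{\begin{array}{ll}
\displaystyle F(u)\geq c\into|Du|^2\,dx, & \forall\,u\in H^1_0(\Om)^N,\\ \noalign{\medskip}
\displaystyle F(u)\leq\into b\,|e(u)|^2\,dx, & \forall\,u\in C^\infty_c(\Om)^N.
\end{array}\right.
\end{equation}
All of them are attained by isotropic materials with a prescribed Poisson ratio.
\end{Thm}

For instance, every bounded symmetric coercive operator from $H^1_0(\Om)^3$ to $H^{-1}(\Om)^3$ is the homogenized operator of a sequence of Lam\'e systems with equi-integrable Young's moduli.

We also find the exact point where this behavior stops. Set
\begin{equation}\label{PhiN}
\Phi_N(t):=\left\{\begin{array}{ll}t\,\ln(3+t), & \mbox{if }N=3\\ \noalign{\smallskip} t^{(N-1)/2}, & \mbox{if }N\geq4.\end{array}\right.
\end{equation}
The next statement summarizes Theorems~\ref{thmclo}, \ref{thmloc} and~\ref{thmsys}.

\begin{Thm}\label{thmi2}
Let $\Om$ be as in Theorem~\ref{thmi1}. Consider the equi-coercive and equi-integrable sequences $\AA_n$ such that $\Phi(|\AA_n|)$ is bounded in $L^1(\Om)$, where $\Phi\geq0$ is convex and vanishes only at $0$.
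\begin{itemize}
\item If $\Phi/\Phi_N$ decreases to zero at infinity, the $\Gamma$-limits in elasticity are exactly the functionals of Theorem~\ref{thmi1} with $\Phi(b)\in L^1(\Om)$. The same holds for general systems with $M\geq2$ unknowns, with $Du$ in place of $e(u)$.
\item If $\Phi=\Phi_N$, then for any $M\geq1$ every $\Gamma$-limit has the form \eqref{FA} on Lipschitz functions.
\end{itemize}
\end{Thm}

The function $\Phi_N$ comes from the following computation. Consider a wire of unit length, which carries a displacement of size $L\gg1$ through the elastic matrix. The energy spent in the matrix is bounded if the capacity of the wire is of order $L^{-2}$. This fixes its radius $r$ through $r^{N-3}\sim L^{-2}$, or $|\ln r|\sim L^2$ if $N=3$. The wire has an effect of order one on the energy as soon as its stiffness is of order $L^{-2}$, so its modulus is $a\sim L^{-2}r^{1-N}$. Then $\int\Phi_N(a)\,dx$ is of order one, while $\int\Phi(a)\,dx$ tends to zero if $\Phi=o(\Phi_N)$. Thus, below the threshold, any finite network of wires is free of cost, provided that it is fed with very large displacements. In the scalar case the maximum principle forbids such large values. In elasticity they can be produced by levers.

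Accordingly, we measure the strain in each cell of a fine grid, amplify it by a long chain of levers, and send it by wires to a network of springs. The chains have to be thick enough to remain equi-integrable, so they perturb the energy by an amount which does not tend to zero. For this reason we only estimate the energy up to a fixed factor, and we recover the exact limit by Brouwer's theorem. Our approach draws on
\begin{itemize}
\item[-] the synthesis of quadratic forms by networks of springs, due to Camar-Eddine and Seppecher \cite{CESe2} (see also \cite{MiSe}), and the bending of fine fibers as in \cite{PiSe};
\item[-] De Giorgi's unbounded solutions of elliptic systems \cite{DeG} and Zhikov's examples of the Lavrentiev phenomenon \cite{Zhi}, of which an infinite chain of levers is a mechanical analogue;
\item[-] for the limit case $\Phi=\Phi_N$, the selection of spheres of \cite{BrCa} (see also \cite{BeSc}) and the blow-up method of \cite{FoMu}.
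\end{itemize}
In the limit case the imbeddings on the sphere are not compact. We compensate for this by selecting the spheres around each point of a much finer grid.

\subsubsection*{Notations}
\begin{itemize}
\item $N\geq3$, $(e_1,\dots,e_N)$ is the canonical basis of $\RR^N$, $Y:=(0,1)^N$, and $e(u):=\frac12(Du+Du^T)$. A rigid motion is an affine map $u$ with $e(u)=0$.
\item A tensor $\AA$ is a symmetric non-negative linear map of $\RR^{M\times N}$, with operator norm $|\AA|$. It is an elasticity tensor if $M=N$ and it vanishes on antisymmetric matrices. A Hooke law $\CC$ is a constant elasticity tensor which is positive definite on symmetric matrices.
\item The tensor-valued functions $\AA_n$ belong to $L^\infty(\Om)$ for each $n$, and $F_{\AA_n}$ is extended by $\infty$ to $L^2(\Om)^M$. The sequence is equi-coercive if $F_{\AA_n}(u)\geq\alpha\into|Du|^2dx$ on $H^1_0(\Om)^M$, with $\alpha>0$ independent of $n$.
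\item A quadratic functional is a non-negative quadratic form on a subspace of $L^2(\Om)^M$, its domain, extended by $\infty$. $\Gamma$-convergence refers to the strong topology of $L^2(\Om)^M$. We use its standard properties (\cite{Dal}, Chapters~7, 8, 11): sequential compactness, convergence of minima and minimizers of equi-coercive functionals, and the fact that limits of quadratic functionals are quadratic and lower semicontinuous.
\end{itemize}

\section{The closure result}

\subsection{The case: $\Phi=o(\Phi_N)$}

\begin{Def}
A function $\Phi:[0,\infty)\to[0,\infty)$ is \emph{subcritical} if it is convex, vanishes only at $0$, and $\Phi(t)/\Phi_N(t)$ is non-increasing for large $t$ and tends to zero as $t\to\infty$.
\end{Def}

Examples are $t^\rho$ with $1\leq\rho<(N-1)/2$, and $t\ln^\theta(3+t)$ with $0\leq\theta<1$. Since $\Phi_N(ts)\leq2\,\Phi_N(t)\Phi_N(s)$, a subcritical function satisfies
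\begin{equation}\label{submult}
\Phi(ts)\leq C\big(1+\Phi(t)\big)\big(1+\Phi_N(s)\big),\quad\forall\,s,t\geq0.
\end{equation}

\begin{Thm}\label{thmclo}
Let $\Om$ be a bounded connected Lipschitz open set of $\RR^N$, $N\geq3$, let $\CC$ be a Hooke law, and let $\Phi$ be subcritical. For $F:L^2(\Om)^N\to[0,\infty]$, the following assertions are equivalent.
\begin{itemize}
\item[$(i)$] $F$ is the $\Gamma$-limit of $F_{\AA_n}$ for an equi-coercive sequence of elasticity tensors such that $|\AA_n|$ is equi-integrable and $\Phi(|\AA_n|)$ is bounded in $L^1(\Om)$.
\item[$(ii)$] Assertion $(i)$ holds with $\AA_n=a_n\,\CC$, where the scalar functions $a_n\in L^\infty(\Om)$ are bounded from below by a positive constant independent of $n$.
\item[$(iii)$] $F$ is a lower semicontinuous quadratic functional with domain in $H^1_0(\Om)^N$, which satisfies \eqref{voigt} for some $c>0$ and some $b\geq0$ with $\Phi(b)\in L^1(\Om)$.
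\end{itemize}
\end{Thm}

\begin{Rem}
Theorem~\ref{thmi1} is the case $\Phi(t)=t$, with $\CC$ isotropic. If $\Phi$ is superlinear, the equi-integrability in $(i)$ follows from the bound on $\Phi(|\AA_n|)$.
\end{Rem}

\begin{Rem}\label{remeasy}
Clearly $(ii)$ implies $(i)$. If $(i)$ holds, a subsequence of $|\AA_n|$ converges weakly in $L^1(\Om)$ to some $b$, and $\Phi(b)\in L^1(\Om)$ by convexity. The inequality $F(u)\leq\liminf F_{\AA_n}(u)$ gives the upper bound of \eqref{voigt}, and equi-coercivity gives the lower one. So only $(iii)\Rightarrow(ii)$ has to be proved.
\end{Rem}

\subsection{Trusses in an elastic matrix}\label{sstruss}

In Sections~\ref{sstruss} and~\ref{ssmech}, $C$ denotes constants which only depend on $N$.

A \emph{truss} is a set of points, the nodes, and of segments joining two nodes, the bars. It is \emph{embedded} if no bar contains a node other than its ends, and two bars meet at most at a common end. A \emph{displacement} is a family $U=(U_z)$ of vectors of $\RR^N$ indexed by the nodes. For a segment $\beta=[x,y]$ between two nodes, we define its length, direction and elongation by
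\[
\ell_\beta:=|y-x|,\qquad\tau_\beta:=(y-x)/\ell_\beta,\qquad d_\beta(U):=(U_y-U_x)\cdot\tau_\beta.
\]
The displacement is \emph{isometric} if $d_\beta(U)=0$ for every bar. We shall often use the following fact of linear algebra.
\begin{itemize}
\item[(L)] In finite dimension, a linear map which vanishes on the common kernel of finitely many linear forms is bounded by a constant times the largest of their moduli.
\end{itemize}

Consider a finite embedded truss in $\Om$. Give each node a radius $R_z>0$, and each bar two radii $r_\beta>0$, $r'_\beta\geq2r_\beta$. Set $T_\beta:=\{\dist(\cdot,\beta)<r'_\beta\}$. The radii are \emph{admissible} if
\begin{itemize}
\item the tubes $T_\beta$ and the balls $B(z,2R_z)$ are relatively compact in $\Om$, and these balls are pairwise disjoint;
\item $r'_\beta\leq R_z\leq\ell_\beta/6$ if $z$ is an end of $\beta$, and $T_\beta\cap B(z,2R_z)=\emptyset$ otherwise;
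\item two tubes can only meet inside the ball $B(z,R_z)$ of a common end $z$.
\end{itemize}
This holds when the $R_z$ are small and the ratios $r'_\beta/R_z$, for $z$ an end of $\beta$, are small in terms of the angles between the bars. The capacity of a bar per unit length is
\[
\capa_\beta:=r_\beta^{N-3}\ \mbox{ if }N\geq4,\qquad\capa_\beta:=1/\ln(r'_\beta/r_\beta)\ \mbox{ if }N=3.
\]

We realize each bar by a bundle of fine fibers, so that it does not resist bending. Fix orthonormal coordinates in $\tau_\beta^\perp$. For $\delta>0$, let $Z_\beta$ be the set of the points of $B(0,r_\beta)$ whose $N-1$ transverse coordinates are within $\delta/4$ of $\delta\ZZ$. This set is symmetric with respect to the origin. We always take $\delta$ so small that $\delta\leq r_\beta$ and $|Z_\beta|\geq r_\beta^N/C$ for all bars. Given a stiffness $k_\beta\geq0$, define for $\beta=[x,y]$
\begin{equation}\label{abeta}
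a_\beta:=k_\beta\,\ell_\beta\Big(r_\beta^{1-N}\,1_{\beta+Z_\beta}+\sum_{z\in\{x,y\}}\max\big(|\cdot-z|,r_\beta\big)^{1-N}\,1_{B(z,R_z)}\Big).
\end{equation}
We denote by $\bar a_\beta\geq a_\beta$ the same function with $B(0,r_\beta)$ in place of $Z_\beta$. It does not depend on $\delta$.

\begin{Lem}\label{lemtruss}
Assume that the radii are admissible.
\begin{itemize}
\item[$(a)$] Let $u\in H^1_0(\Om)^N$, and let $\bar U_z$ be the mean of $u$ over $B(z,R_z)$. Then, for every bar,
\begin{equation}\label{trlow}
k_\beta\,d_\beta(\bar U)^2\leq C\into a_\beta\,|e(u)|^2\,dx.
\end{equation}
\item[$(b)$] Let $u\in C^\infty_c(\Om)^N$ and let $U$ be any displacement. For a node $z$ and a bar $\beta=[x,y]$ set
\[
\begin{array}{l}
\displaystyle w_z:=|U_z-u(z)|+R_z\sup_{B(z,2R_z)}|Du|,\\ \noalign{\medskip}
\displaystyle w_\beta:=|U_x-u(x)|+|U_y-u(y)|+\ell_\beta\sup_{\{\dist(\cdot,\beta)<\ell_\beta\}}|Du|,
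\end{array}
\]
and $W:=\sum_zR_z^{N-2}w_z^2+\sum_\beta\ell_\beta\,\capa_\beta\,w_\beta^2$. Then there exists $v\in H^1_0(\Om)^N$ such that
\begin{equation}\label{trup1}
\into a_\beta\,|e(v)|^2\,dx\leq C\,k_\beta\big(d_\beta(U)^2+\delta^2\ell_\beta^{-2}w_\beta^2\big)\quad\mbox{for every bar},
\end{equation}
\begin{equation}\label{trup2}
\into|D(v-u)|^2\,dx\leq C\,W,\qquad\into|v-u|^2\,dx\leq C\,W\max_zR_z^2.
\end{equation}
\end{itemize}
\end{Lem}

\begin{proof}
We omit the index $\beta$ in $\ell,\tau,r,r',Z$.

$(a)$ Integrate $e(u)\tau\cdot\tau$ along the segments $\beta+z$, and average over $z\in Z$. Denoting by $u_G$ the mean of $u$ over $G$, the Cauchy-Schwarz inequality gives
\[
\big((u_{y+Z}-u_{x+Z})\cdot\tau\big)^2\leq C\,\ell\,r^{1-N}\int_{\beta+Z}|e(u)|^2\,dx.
\]
A rigid motion has the same mean over all the sets which are symmetric with respect to $x$. Hence, by the Korn-Poincar\'e inequality, for such a set $G\subset B(x,s)$ with $|G|\geq s^N/C$,
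\[
|u_G-u_{B(x,s)}|^2\leq C\,s^{2-N}\int_{B(x,s)}|e(u)|^2\,dx.
\]
Apply this for the radii $s_i:=2^{-i}R_x\geq r$, with $G=B(x,s_{i+1})$, and with $G=x+Z$ for the last one. As $\sum_is_i\leq2R_x\leq\ell$, we get
\[
|u_{x+Z}-\bar U_x|^2\leq C\ell\sum_is_i^{1-N}\int_{B(x,s_i)}|e(u)|^2
\leq C\ell\int_{B(x,R_x)}\max\big(|\cdot-x|,r\big)^{1-N}|e(u)|^2.
\]
The same holds at $y$, and \eqref{trlow} follows.

$(b)$ In $T_\beta$ use coordinates $(s,y')$ centered at $x$, with $s$ along $\tau$. Let $\theta$ be smooth, with $\theta(s)=0$ for $s\leq\ell/3$, $\theta(s)=1$ for $s\geq2\ell/3$, and $|\theta|+\ell|\theta'|+\ell^2|\theta''|\leq C$. Let $\phi_\delta$ be the odd $\delta$-periodic function with slope $1$ on $(-\delta/4,\delta/4)$ and slope $-1$ on $(\delta/4,3\delta/4)$, acting on each coordinate of $y'$. With $V:=U_y-U_x$ and $V'$ its transverse part, set
\begin{equation}\label{Utilde}
\tilde U:=U_x+\theta(s)\,V-\theta'(s)\,\big(V'\cdot\phi_\delta(y')\big)\,\tau\ \mbox{ in }T_\beta,\qquad\tilde U:=U_z\ \mbox{ in }B(z,2R_z).
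\end{equation}
These definitions are compatible by admissibility. We have $e(\tilde U)=0$ in the balls, and
\[
e(\tilde U)=\big(\theta'\,d_\beta(U)-\theta''\,V'\cdot\phi_\delta\big)\,\tau\otimes\tau\quad\mbox{in }\beta+Z.
\]
Let $\chi_z$ be a standard cut-off function between $B(z,R_z)$ and $B(z,2R_z)$. Let $\chi_\beta$ be the function of $\dist(\cdot,\beta)$ which equals $1$ up to the distance $r$, and then decreases to $0$, linearly on $(r,2r)$ if $N\geq4$ and logarithmically on $(r,r')$ if $N=3$. Outside $B(x,R_x)\cup B(y,R_y)$ the tube is cylindrical, and the integral of $|\nabla\chi_\beta|^2+(\chi_\beta/r')^2$ over this part is at most $C\ell\,\capa_\beta$.

Let $\chi$ be the maximum of all the $\chi_z$ and $\chi_\beta$, and let $v:=u+\chi\,(\tilde U-u)$. Then $v=\tilde U$ where $a_\beta\neq0$, which gives \eqref{trup1}. Moreover, $|\tilde U-u|+\ell\,|D(\tilde U-u)|\leq Cw_\beta$ in $T_\beta$, and $|\tilde U-u|+R_z|D(\tilde U-u)|\leq Cw_z$ in $B(z,2R_z)$. This gives \eqref{trup2}.
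\end{proof}

It is convenient to parametrize the radii by the capacity $t\in(0,1)$. Set
\[
\left\{\begin{array}{lll}
r(t):=t^{1/(N-3)}, & r'(t):=2\,r(t), & \mbox{if }N\geq4\\ \noalign{\smallskip}
r(t):=t^2\exp(-1/t), & r'(t):=t^2, & \mbox{if }N=3,
\end{array}\right.
\]
where the prime is not a derivative. A bar with these radii has $\capa_\beta=t$, and
\begin{equation}\label{rt}
r'(t)\leq2\,t^{1/N},\qquad r'(t)^{N-2}\leq C\,t^{1+1/N}.
\end{equation}
For such a bar and any $L>0$ we have
\begin{equation}\label{cost}
k_\beta\,\ell_\beta\leq L\,t\quad\Rightarrow\quad\int\bar a_\beta\,dx\leq C\,L\,t\,\ell_\beta,\qquad\int\Phi_N(\bar a_\beta)\,dx\leq C_L\,\ell_\beta.
\end{equation}
Indeed, the first inequality follows from \eqref{abeta}. Moreover $\bar a_\beta\leq2Lt\,r(t)^{1-N}$, and at this value the increasing function $\Phi_N(s)/s$ is at most $C_L/t$. Estimate \eqref{cost} is where $\Phi_N$ enters the construction.

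\subsection{Two mechanisms}\label{ssmech}

We build trusses with two operations.

\medskip\noindent
{\it Sliders.} Some nodes will be called ground nodes. Let $z$ be a node, $z'$ a new node, and $n$ a vector with $n\cdot(z'-z)=1$. Join $z'$ to $z$, and to $N-1$ new ground nodes which together with $z'$ span the hyperplane $z'+n^\perp$. The $N$ new bars have independent directions. When the ground nodes are at rest, their elongations vanish if and only if
\begin{equation}\label{slider}
U_{z'}=\big(U_z\cdot(z'-z)\big)\,n.
\end{equation}

\noindent
{\it Links.} Suppose that at most countably many nodes have been placed, and let $[x,y]$ be a bar. In any prescribed open set choose successively new nodes $z_1,\dots,z_N$, each of them outside all the proper affine subspaces spanned by earlier nodes. Replace $[x,y]$ by the bars $[z_i,z_j]$, $[x,z_i]$, $[y,z_i]$. We call this a link. Its isometric displacements are the restrictions of rigid motions. Hence the isometric displacements of the old truss are exactly the restrictions of those of the new one.

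Since $N\geq3$, the planes through three earlier nodes are among the excluded subspaces. So the new bars meet each other only at common ends, and they meet the earlier nodes, and the segments joining them, only at $x$ or $y$. Thus links remove all crossings. It is understood below that new nodes are always chosen distinct from the earlier ones, and off the segments which are to be kept.

\medskip
The first mechanism is a sensor. It amplifies the elongations of the edges of the simplex with vertices $0,e_1,\dots,e_N$. We denote by $\mathscr E$ the set of these edges, which will not be bars.

\begin{Lem}\label{lemsensor}
There exist $\la\geq2^N$, $\vartheta>0$, a sequence $\epsilon_J\to0$, a countable truss $\mathscr S\subset\bar Y$, and for each $E\in\mathscr E$ a number $\gamma_E\neq0$, a point $o_E\in Y$ and nodes $q^J_E$, $J\geq1$, which only depend on $N$ and have the following properties.
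\begin{itemize}
\item[$(a)$] The bars are distributed in levels $j\geq0$. Level $j$ has at most $C$ bars, with lengths between $\vartheta4^{-j}$ and $C4^{-j}$. The level of a node is the least level $j$ of its bars, and its other bars have level $j$ or $j+1$. The points $0,e_1,\dots,e_N$ are nodes of level $0$, and $q_E^J$ has level $J-1$. The segments $[q^J_E,o_E]\subset[q^1_E,o_E]$, called wires, are parallel to $e_N$ and have length at least $\vartheta$. The segments $[q^1_E,o_E]$ are disjoint.
\item[$(b)$] Let $\mathscr S_J$ consist of the levels $j<J$. The $\ZZ^N$-translates of $\mathscr S_J$ and of the wires $[q^J_E,o_E]$ form an embedded truss, in which different translates only share points of $\ZZ^N$. Its angles are at least $\vartheta$. A bar or node of level $j$ is at distance at least $\vartheta4^{-j}$ from the bars and nodes that it does not meet. Moreover, there is $o_0\in Y$ such that the union $\Sigma$ of the $\ZZ^N$-translates of the segments $[o_0,o_E]$ and $[o_0,o_0+e_i]$ is at distance at least $\vartheta$ from $\mathscr S$.
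\item[$(c)$] For every displacement $U$ of $\mathscr S_J$, with $j(\beta)$ the level of $\beta$,
\begin{equation}\label{read}
\Big|\,{U_{q^J_E}\cdot e_N\over\gamma_E\,\la^J}-d_E(U)\,\Big|^2\leq C\sum_{\beta\in\mathscr S_J}(2\la^{-2})^{j(\beta)}\,d_\beta(U)^2+\epsilon_J\sum_{z\ {\rm of\ level}\ 0}|U_z|^2.
\end{equation}
\item[$(d)$] Every displacement of $0,e_1,\dots,e_N$ has an isometric extension to $\mathscr S$ such that $|U_z-U_0|\leq C\la^j\max_i|U_{e_i}-U_0|$ at the nodes of level $j$.
\end{itemize}
\end{Lem}

\begin{proof}
{\it First step: One lever.}
In the hyperplane $\{x_N=1\}$ take the node $q:=e_N$ and $N$ other, affinely independent, nodes $g_1,\dots,g_N$. Let $H:=\{1/4<x_N<1\}$. Pick $q'\in H$ off the axis $\RR e_N$, so that $\tau:=q'-q$ and $\tau':=q/4-q'$ are independent. Choose $n$, not parallel to $e_N$, and $n'$ such that
\begin{equation}\label{lever}
n\cdot\tau=n\cdot\tau'=1,\qquad n'\cdot\tau=1,\quad n'\cdot\tau'=\la.
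\end{equation}
Note that $n\cdot e_N\neq0$, because $\tau+\tau'$ is parallel to $e_N$. Attach $q'$ to $q$ as a slider with vector $n'$, and $q/4$ to $q'$ as a slider with vector $n$, taking the ground nodes in $H$. Join each of these ground nodes, and each point $g_i/4$, to all of $g_1,\dots,g_N$.

Each new node is joined to $N$ earlier ones in independent directions, if we place the ground nodes first. Therefore every $X=(U_{g_1},\dots,U_{g_N};U_q)$ has a unique isometric extension. Let $TX$ be its value at $(g_1/4,\dots,g_N/4;q/4)$. The matrix $T$ is block triangular. Its block $T_0$ acting on the displacements of the $g_i$ does not depend on $\la$, and by \eqref{slider},
\[
T(0;V)=\big(0;\la\,(V\cdot\tau)\,n\big).
\]
Fix $\la>\max(2^N,|T_0|)$. Then $\la$ is a simple eigenvalue of $T$ and the other eigenvalues have smaller modulus. So $\la^{-j}T^j$ converges to a projection $\Pi$ onto the line spanned by $(0;n)$.

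Now replace all the bars by links with new nodes in $H$. Apart from its nodes $g_i,q,g_i/4,q/4$, the resulting truss lies in $H$.

\smallskip\noindent
{\it Second step: The chain of levers.}
Let level $j$ be the image of this truss under $x\mapsto4^{-j}x$. Set $q^J:=4^{-J}q$ and $o:=-e_N$. The levels lie in consecutive slabs, and the wire $[q^J,o]$ lies below the levels $j<J$. By self-similarity, the chain and its wire satisfy the bounds on distances and angles in $(b)$.

For a displacement $U$, let $X_j$ be its value at $4^{-j}(g_1,\dots,g_N;q)$. By (L) and similarity,
\[
|X_{j+1}-TX_j|\leq C\max_{j(\beta)=j}|d_\beta(U)|.
\]
Since $|T^j|\leq C\la^j$, summation and the Cauchy-Schwarz inequality give
\begin{equation}\label{chain}
\big|\la^{-J}X_J-\Pi X_0\big|\leq C\Big(\sum_{j(\beta)<J}(2\la^{-2})^{j(\beta)}\,d_\beta(U)^2\Big)^{1/2}+\big|\la^{-J}T^J-\Pi\big|\,|X_0|.
\end{equation}
A rigid motion is isometric and bounded on the chain, so \eqref{chain} shows that $\Pi X_0=0$ in that case. Moreover, every $X_0$ has an isometric extension which is bounded by $C\la^j|X_0|$ on level $j$.

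\smallskip\noindent
{\it Third step: Connection with the simplex.}
For each $E=[p,p']\in\mathscr E$, place a small homothetic copy of the chain and of its point $o$ in $Y$, the copies being contained in disjoint closed balls. This defines $q^J_E$ and $o_E$. We keep the names $g_i,q$ for the first nodes of the copy, and count $o_E$ among the nodes.

Attach the midpoint $p''$ of $E$ to $p'$ as a slider with vector parallel to $E$. Attach a generic point $z\in Y$ to $p''$ as a slider with vector parallel to $z-p''$. Attach $q$ to $z$ as a slider with vector parallel to $n$. All the ground nodes can be taken in $Y$, since the hyperplane bisecting $E$ meets $Y$. Finally, join pairwise these ground nodes, the $g_i$ and $p$, adding a node if needed so that they span $\RR^N$. These bars are put in level $0$.

An isometric displacement of this part agrees with a rigid motion $R$ on the nodes which have been joined pairwise. Then $(U-R)_p=0$ and $(U-R)_{p'}\cdot\tau_E=d_E(U)$. By \eqref{slider}, $(U-R)_q=c_E\,d_E(U)\,n$, where $c_E\neq0$ as $z$ is generic. Hence $\Pi X_0=c_E\,d_E(U)\,(0;n)$. For an arbitrary displacement, (L) bounds the difference of the two sides by the elongations of the bars just added. Together with \eqref{chain}, this proves $(c)$ with $\gamma_E:=c_E\,n\cdot e_N$. Conversely, given $U_p$ and $U_{p'}$, we obtain an isometric extension by taking $R\equiv U_p$. Applying this to $U-U_0$ proves $(d)$.

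These conclusions are unchanged when the bars of the present step are replaced by links with new nodes in $Y$, which we now do. The new bars are finite in number and avoid the segments $[q^1_E,o_E]$, which contain the accumulation points of the chains. All the bars lie in $Y$, except for the ends $p,p',p''$. The midpoints $p''$ are distinct modulo $\ZZ^N$. This gives the first assertions of $(b)$. The closure of $\mathscr S+\ZZ^N$ is a countable union of segments and points, and contains no $o_E$. Since $N\geq3$, it does not meet $\Sigma$ for almost every $o_0$, and the last assertion follows by compactness.
\end{proof}

The second mechanism forms linear combinations.

\begin{Lem}\label{lemnet}
Let $\Om'$ be a connected open set. Consider finitely many disjoint segments, each with an end $o_i\in\Om'$, and finitely many nonzero linear forms $L_\nu(U)$ in the variables $U_{o_i}\cdot e_N$. Then there exist in $\Om'$ a finite truss $\mathscr N$, which has the $o_i$ among its nodes and has some ground nodes, additional bars $\beta_\nu$, and numbers $\mu_\nu\neq0$, with the following properties. Together with the given segments, these bars form an embedded truss. Among the isometric displacements of $\mathscr N$ which vanish at the ground nodes, the variables $U_{o_i}\cdot e_N$ can be prescribed arbitrarily, and each of these displacements satisfies
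\[
d_{\beta_\nu}(U)=\mu_\nu\,L_\nu(U)\quad\mbox{for all }\nu.
\]
\end{Lem}

\begin{proof}
Say that a node $z$ carries a form $L$ if $U_z=L(U)\,n$ for all these displacements, with a fixed vector $n\neq0$. It then carries all the nonzero multiples of $L$. Joining $o_i$ to $N-1$ ground nodes in $o_i+e_N^\perp$, we make it carry $U_{o_i}\cdot e_N$. Every other node which is not a ground node will be joined to $N$ earlier nodes in independent directions. So no constraint is imposed on the variables.

By \eqref{slider}, a form carried by a node can be passed along a polygonal line of $\Om'$ with generic vertices. Thus two carried forms $L,L'$ can be brought to nodes $z_1,z_2$ of the same ball of $\Om'$. Join a generic point $z$ of this ball to $z_1$, to $z_2$ and to $N-2$ ground nodes. Then $U_z=L\,n_1+L'\,n_2$, where $n_1,n_2$ are nonzero multiples of two vectors of the basis dual to the directions of these bars. Choose $z'$ near $z$ with $n_1\cdot(z'-z)=n_2\cdot(z'-z)\neq0$, and attach it to $z$ as a slider. It carries $L+L'$.

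In this way each $L_\nu$ is carried by its own new node, with some vector $n_\nu$. Let $\beta_\nu$ be a very short bar parallel to $n_\nu$, from this node to a new ground node. Finally, replace each of the other bars by a link with new nodes close to its midpoint.
\end{proof}

\subsection{Proof of Theorem~\ref{thmclo}}

Let $F$ satisfy $(iii)$. We may assume that $b\geq1$. The upper bound on $F$ is used through the following lemma.

\begin{Lem}\label{lemstress}
Let $f_1,\dots,f_m\in L^2(\Om)^N$ and $\pi u:=\big(\into f_i\cdot u\,dx\big)_{i\leq m}$. Assume that $|\pi u|^2\leq\into b\,|e(u)|^2dx$ for all $u\in C^\infty_c(\Om)^N$. Then, for any $\ep>0$, there exist symmetric $\sigma_1,\dots,\sigma_m\in C^\infty_c(\Om)^{N\times N}$ and a function $b'\geq1$ such that
\begin{equation}\label{st1}
\Big|\,\pi u-\Big(\into\sigma_i:e(u)\,dx\Big)_i\,\Big|\leq\ep\,\|Du\|_{L^2},\quad\forall\,u\in H^1_0(\Om)^N,
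\end{equation}
\begin{equation}\label{st2}
\into{|\sum_iy_i\sigma_i|^2\over b'}\,dx\leq2\,|y|^2\quad\forall\,y\in\RR^m,\qquad\|b'-b\|_{L^1}\leq\ep,\qquad\into\Phi(b')\,dx\leq C_b,
\end{equation}
where $C_b$ only depends on $\Phi$, $b$ and $\Om$.
\end{Lem}

\begin{proof}
The map $e(u)\mapsto\pi u$ extends to a contraction from $L^2(b\,dx)$ to $\RR^m$. So there are symmetric fields $\sigma_i^0\in L^1(\Om)^{N\times N}$ with $-\Div\sigma^0_i=f_i$ and $\into|\sum y_i\sigma_i^0|^2/b\,dx\leq|y|^2$. Define
\[
\Theta(s):=\inf_{t>0}\big(s^2/t+\Phi(t)\big).
\]
This function is convex, $\Theta(0)=0$, $\Theta(2s)\leq4\,\Theta(s)$, and $\Theta(|\sigma_i^0|)\in L^1(\Om)$.

Since $\Om$ is Lipschitz, there are a finite smooth partition of unity $\varphi_k$ on $\bar\Om$, and convolutions $T_k$ with shifted mollifiers of arbitrarily small size, such that on $\bar\Om\cap{\rm supp}\,\varphi_k$ the operator $T_k$ only involves values in a compact subset of $\Om$. The limits below are taken as this size tends to zero. Put $\tilde\sigma_i:=\sum_k\varphi_kT_k\sigma_i^0$ and $\tilde b:=\sum_k\varphi_kT_kb\geq1$. Then $\tilde b\to b$ in $L^1(\Om)$. By Jensen's inequality,
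\[
\into{|\sum y_i\tilde\sigma_i|^2\over\tilde b}\,dx\leq\big(1+o(1)\big)|y|^2,\qquad\into\Phi(\tilde b)\,dx\leq\into\Phi(b)\,dx+o(1).
\]
Moreover, $-\Div\tilde\sigma_i=\sum_k\varphi_kT_kf_i-g_i$, where
\[
g_i:=\sum_k(T_k\sigma^0_i)\nabla\varphi_k=\sum_k(T_k\sigma^0_i-\sigma_i^0)\nabla\varphi_k\in L^\infty(\Om)^N.
\]
Jensen's inequality and Vitali's theorem give $\into\Theta(|g_i|)\,dx\to0$.

Let $\psi_i$ be the Newtonian potential with $\Delta\psi_i=g_i1_\Om$. The field $\zeta_i:=2\,e(\psi_i)-({\rm div}\,\psi_i)I$ is bounded and symmetric, and $\Div\zeta_i=g_i$ in $\Om$. It is the convolution of $g_i1_\Om$ with a locally integrable kernel. Hence $\into\Theta(|\zeta|)\,dx\to0$, where $|\zeta|^2:=\sum|\zeta_i|^2$. Let $b''$ be the value of $t$ which realizes $\Theta(|\zeta|)$, with $b''=0$ and $|\zeta|^2/b''=0$ where $\zeta=0$. Then $|\zeta|^2/b''$ and $\Phi(b'')$ tend to zero in $L^1(\Om)$, and so does $b''$.

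Take $b':=\tilde b+b''$ and $\sigma_i:=\tilde\sigma_i-\zeta_i$. We have $-\Div\sigma_i\to f_i$ in $L^2(\Om)^N$, and
\[
{|\sum y_i\sigma_i|^2\over b'}\leq{|\sum y_i\tilde\sigma_i|^2\over\tilde b}+|y|^2\,{|\zeta|^2\over b''}.
\]
With \eqref{submult} this gives \eqref{st1} and \eqref{st2}, with room to spare. Since $b'\geq1$, we can finally replace the bounded fields $\sigma_i$ by $L^2$-approximations in $C^\infty_c(\Om)^{N\times N}$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thmclo}.}
Here $C$ denotes constants which only depend on $N$ and $\CC$. Let $\kappa\geq1$ be a constant of this kind, to be fixed in the fifth step, and let $\alpha:=c/\kappa$.

\medskip\noindent
{\it First step: Reduction to finitely many loads.}

\smallskip\noindent
Let $(f_i)$ be a Hilbert basis of $L^2(\Om)^N$. For $m\geq1$ define $\pi$ as in Lemma~\ref{lemstress}, and for a functional $G$ set
\[
G^\pi(y):=\inf\{G(u):\pi u=y\},\quad y\in\RR^m.
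\]
We will find $a_m\in L^\infty(\Om)$, $a_m\geq\alpha$, satisfying the bounds required in $(ii)$ and
\begin{equation}\label{goal}
F^\pi_{a_m\CC}=F^\pi.
\end{equation}
This is enough. Indeed, \eqref{goal} implies that the minima of $F_{a_m\CC}(u)-2\into f\cdot u$ and of $F(u)-2\into f\cdot u$ agree when $f$ is a combination of $f_1,\dots,f_m$. The sequence is equi-coercive by Korn's inequality. So the $\Gamma$-limit of any $\Gamma$-convergent subsequence has the same Legendre transform as $F$ on a dense set. Both transforms are continuous by coercivity, and both functionals are convex and lower semicontinuous. Hence the functionals are equal, and the whole sequence $\Gamma$-converges to $F$.

Fix $m$. The map $\pi$ sends $C^\infty_c(\Om)^N$ onto $\RR^m$, so by \eqref{voigt} $F^\pi$ is a finite positive definite quadratic form. After a linear change of $f_1,\dots,f_m$ we may assume that $F^\pi(y)=|y|^2$. Then Lemma~\ref{lemstress} applies. The right inverse of $\pi$ with least Dirichlet integral satisfies $\|Du\|^2_{L^2}\leq|y|^2/c$. By approximation, there is a linear map $y\mapsto u_y\in C^\infty_c(\Om)^N$ with
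\begin{equation}\label{uy}
\pi u_y=y,\qquad\|Du_y\|_{L^2}^2\leq2\,|y|^2/c.
\end{equation}

Let $\mathscr K$ be the compact convex set of the symmetric $m\times m$ matrices $Q$ with $\kappa^{-1}I\leq Q\leq\kappa I$, and write $|y|_Q^2:=Qy\cdot y$. Decompose the elements of a fine finite net of $\mathscr K$ into sums of squares, and use a partition of unity. This gives finitely many vectors $l_\nu\in\RR^m$ and continuous functions $\omega_\nu\geq0$ on $\mathscr K$ such that
\begin{equation}\label{squares}
\tfrac12\,|y|_Q^2\leq\sum_\nu\omega_\nu(Q)\,(l_\nu\cdot y)^2\leq2\,|y|_Q^2,\quad\forall\,Q\in\mathscr K,\ \forall\,y\in\RR^m.
\end{equation}

\medskip\noindent
{\it Second step: Definition of a coefficient $a_Q$ for $Q\in\mathscr K$.}

\smallskip\noindent
The construction depends on parameters which are independent of $Q$, and are chosen in the following order:
\[
\ep\ \mbox{small},\quad h\ \mbox{small},\quad\Lambda\ \mbox{large},\quad\eta\ \mbox{small},\quad J\ \mbox{large},\quad\delta\ \mbox{small}.
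\]
We write $C_h$ for constants which may depend on everything chosen up to $h$, but not on $\Lambda,\eta,J,\delta,Q$.

Take $\sigma_i$ and $b'$ from Lemma~\ref{lemstress}, with $\ep\leq1/m$. In the sums below, $x$ runs over the points of $h\ZZ^N$ which lie in the union of the supports of the $\sigma_i$. Set
\[
K_x:=\kappa\,h^{-N}\int_{x+hY}b'.
\]
Jensen's inequality, \eqref{st2} and the uniform continuity of the $\sigma_i$ give, for small $h$, the bound $\sum_xh^N|\sum_iy_i\sigma_i(x)|^2/K_x\leq3|y|^2/\kappa$. By duality, for any matrices $\xi_x$,
\begin{equation}\label{dual}
\Big|\Big(\sum_xh^N\sigma_i(x):\xi_x\Big)_i\Big|^2\leq{3\over\kappa}\sum_xh^NK_x\,|\xi_x|^2.
\end{equation}

In each cell place the sensor $x+h\mathscr S_J$ and its wires, which end at the points $o_{x,E}:=x+ho_E$. For a displacement $U$, let $\xi_x(U)$ be the symmetric part of the matrix with columns $(U_{x+he_i}-U_x)/h$, and
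\[
\pi^h(U):=\Big(\sum_xh^N\sigma_i(x):\xi_x(U)\Big)_i.
\]
The matrix $h\,\xi_x(U)$ is a fixed linear function of the elongations $d_{x+hE}(U)$, $E\in\mathscr E$. Let $P(U)\in\RR^m$ be obtained from $\pi^h(U)$ by replacing each $d_{x+hE}(U)$ with $U_{o_{x,E}}\cdot e_N/\gamma_E$. The map $P$ does not depend on $J$.

Since $\Om$ is connected, for small $h$ all the points $o_{x,E}$ lie on a compact connected part of $h\Sigma$ contained in $\Om$. Let $\Om'\subset\Om$ be a connected open neighborhood of this part, within distance $\vartheta h/2$ of it. Apply Lemma~\ref{lemnet} in $\Om'$ to the segments $x+h[q^1_E,o_E]$ and to the forms $L_\nu:=l_\nu\cdot P$, omitting those which are zero. We get a truss $\mathscr N$ and bars $\beta_\nu$ which do not depend on $J$. We call the $\beta_\nu$ springs.

With $t_j:=t_0\la^{-2j}$ and $t:=\eta\la^{-2J}$, choose the stiffnesses and radii as follows:
\[
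\begin{array}{l|c|c}
\mbox{bar} & k_\beta & r_\beta,\ r'_\beta\\ \hline
\rule{0pt}{2.8ex}\mbox{level $j$ of the sensor at }x & K_x\,h^{N-2}\,(2\la^{-2})^j & h\,r(t_j),\ h\,r'(t_j)\\
\rule{0pt}{2.8ex}\mbox{wire, or bar of }\mathscr N & \Lambda\,\la^{-2J} & r(t),\ r'(t)\\
\rule{0pt}{2.8ex}\mbox{spring }\beta_\nu & \omega_\nu(Q)\,\mu_\nu^{-2}\,\la^{-2J} & r(t),\ r'(t)
\end{array}
\]
A node of level $j$ of a sensor has radius $Ch\,r'(t_j)$, with $C$ large in terms of $\vartheta$. The ground nodes of Lemma~\ref{lemnet} have radius $1/J$. The other nodes of $\mathscr N$ have radius $C_h\,r'(t)$, with $C_h$ large in terms of the angles.

These radii are admissible. Indeed, \eqref{rt} and $\la\geq2^N$ give $r'(t_j)\leq2\,t_0^{1/N}4^{-j}$. So by Lemma~\ref{lemsensor}~$(b)$ we can fix $t_0$, depending only on $N$, such that the radii of the sensors are admissible and their tubes and balls stay away from $\bar\Om'$. As $r'(\cdot)$ is a power function, for small $\eta$ we have $r'(t)\leq h\,r'(t_J)$ for all $J$, which takes care of the wires. All the remaining radii tend to zero as $J\to\infty$, on a fixed embedded truss.

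With $a_\beta$ given by \eqref{abeta}, we define
\[
a_Q:=\alpha+\sum_\beta a_\beta.
\]
Only the springs depend on $Q$, and $Q\mapsto a_Q$ is continuous with values in $L^\infty(\Om)$. So the positive definite matrix $S(Q)$ of the form $F^\pi_{a_Q\CC}$ is continuous on $\mathscr K$.

\medskip\noindent
{\it Third step: The lower bound $Q\leq C\,S(Q)$.}

\smallskip\noindent
Let $u\in H^1_0(\Om)^N$, let $\bar U$ be its means over the balls of the nodes, and set $\mathcal I:=\into a_Q|e(u)|^2dx$. By Korn's inequality and \eqref{trlow},
\begin{equation}\label{I}
\alpha\,\|Du\|_{L^2}^2+\sum_\beta k_\beta\,d_\beta(\bar U)^2\leq C\,\mathcal I.
\end{equation}

Summation by parts gives $\pi^h(\bar U)_i=\into f_i^h\cdot u\,dx$, where $f_i^h$ is obtained by spreading $-h^N$ times the discrete divergence of $\sigma_i$ uniformly over the ball of each node of $h\ZZ^N$. The radius of these balls is a fixed multiple of $h$. Hence, as $h\to0$, $f_i^h$ is bounded in $L^\infty$ and converges weakly to $-\Div\sigma_i$, thus strongly in $H^{-1}(\Om)^N$. With \eqref{st1} we get, for small $h$,
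\begin{equation}\label{low1}
|\pi u-\pi^h(\bar U)|\leq2\,\ep\,\|Du\|_{L^2}.
\end{equation}

Next, the components along $e_N$ of $\bar U$ at the two ends of a wire differ by its elongation. The radii of the nodes of level $0$ do not depend on $J$, so $|\bar U_z|\leq C_h\|Du\|_{L^2}$ at these nodes. Therefore \eqref{read}, \eqref{dual}, the choice of the stiffnesses and \eqref{I} yield
\begin{equation}\label{low2}
\big|\pi^h(\bar U)-\la^{-J}P(\bar U)\big|^2\leq\Big({C\over\kappa}+{C_h\over\Lambda}+C_h\,\epsilon_J\Big)\,\mathcal I.
\end{equation}

Finally, by Lemma~\ref{lemnet} and (L),
\[
\big|\,l_\nu\cdot P(\bar U)-\mu_\nu^{-1}d_{\beta_\nu}(\bar U)\,\big|\leq C_h\Big(\max_{\beta\in\mathscr N}|d_\beta(\bar U)|+\max_{g}|\bar U_g|\Big),
\]
where $g$ runs over the ground nodes of that lemma. Sobolev's inequality gives $|\bar U_g|^2\leq CJ^{N-2}\|Du\|_{L^2}^2$. With \eqref{squares} and \eqref{I} it follows that
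\begin{equation}\label{low3}
\big|\la^{-J}P(\bar U)\big|_Q^2\leq\Big(C+{C_h\over\Lambda}+C_h\,J^{N-2}\la^{-2J}\Big)\,\mathcal I.
\end{equation}

Recall that $|\cdot|_Q^2\leq\kappa\,|\cdot|^2$. Take $\ep^2\leq\alpha/\kappa$, then $\Lambda$ large, then $J$ large. Estimates \eqref{low1}, \eqref{low2}, \eqref{low3} give $|\pi u|_Q^2\leq C\,\mathcal I$ for every $u$. Thus $Q\leq C\,S(Q)$, with $C$ independent of $\kappa$.

\medskip\noindent
{\it Fourth step: The upper bound $S(Q)\leq C\,Q$.}

\smallskip\noindent
Let $y\in\RR^m$ and $u:=u_y$. Since $u$ varies in a fixed finite-dimensional space, the limits below are uniform for $|y|=1$. Put $U_z:=u(z)$ at the nodes of $h\ZZ^N$. Extend $U$ to the sensors by Lemma~\ref{lemsensor}~$(d)$. Then extend it to $\mathscr N$ by Lemma~\ref{lemnet}, in such a way that the wires are not elongated. Only the springs have a nonzero elongation.

By \eqref{read}, $\la^{-J}P(U)\to\pi^h(U)$ as $J\to\infty$. Also $\pi^h(U)\to(\into\sigma_i:e(u)\,dx)_i$ as $h\to0$. In view of \eqref{st1} and \eqref{uy}, we can therefore ensure that $|\la^{-J}P(U)-y|\leq|y|/\kappa$. Then \eqref{squares} gives
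\begin{equation}\label{up1}
\sum_\beta k_\beta\,d_\beta(U)^2\leq2\,\big|\la^{-J}P(U)\big|_Q^2\leq8\,|y|_Q^2.
\end{equation}

We now estimate the quantity $W$ of Lemma~\ref{lemtruss}. On level $j$ of the sensor at $x$, both $w_z$ and $w_\beta$ are at most $C\la^jh\sup_{B(x,Ch)}|Du|$. By \eqref{rt}, both $R_z^{N-2}$ and $\ell_\beta\,\capa_\beta$ are at most $Ch^{N-2}4^{-j}\la^{-2j}$ there. So for small $h$ the sensors contribute at most
\[
C\sum_xh^N\sup_{B(x,Ch)}|Du|^2\leq C\,|y|^2/c.
\]
On the rest of the truss, $w_z$ and $w_\beta$ are at most $C_h\la^J|y|$, and $w_z\leq C_h|y|$ at the ground nodes. So this part contributes at most
\[
C_h\big(\eta+\la^{-2J/N}+J^{2-N}\big)\,|y|^2.
\]
Hence $W\leq C|y|^2/c$ for small $\eta$ and large $J$.

Let $v$ be given by Lemma~\ref{lemtruss}~$(b)$. Choose $\delta$ so small that the sum of the terms with $\delta$ in \eqref{trup1} is at most $|y|^2/\kappa$. Since $\alpha=c/\kappa$, estimates \eqref{trup1}, \eqref{trup2}, \eqref{uy} and \eqref{up1} give
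\[
|\pi v|_{S(Q)}^2\leq F_{a_Q\CC}(v)\leq C\,|y|_Q^2+C\,|y|^2/\kappa\leq C\,|y|^2_Q.
\]
All the radii are at most $h$ for large $J$, so $\|v-u\|^2_{L^2}\leq Ch^2|y|^2/c$ by \eqref{trup2}. For small $h$ this implies $|\pi v-y|_Q\leq\frac12|y|_Q$. Let $s$ be the maximum of $|y|_{S(Q)}$ over $|y|_Q=1$. The triangle inequality gives $s\leq C+s/2$. Thus $S(Q)\leq C\,Q$, with $C$ independent of $\kappa$.

\medskip\noindent
{\it Fifth step: The fixed point argument.}

\smallskip\noindent
Fix $\kappa$ larger than the final constants of the two previous steps. Then
\[
\kappa^{-1}Q\leq S(Q)\leq\kappa\,Q,\quad\forall\,Q\in\mathscr K.
\]
Consequently, the continuous map $Q\mapsto Q^{1/2}\,S(Q)^{-1}\,Q^{1/2}$ sends $\mathscr K$ into itself. By Brouwer's theorem it has a fixed point $Q$, and at this point $S(Q)=I$. So $a_m:=a_Q$ satisfies \eqref{goal}.

\medskip\noindent
{\it Sixth step: Bounds on the coefficients.}

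\smallskip\noindent
Let $A$ be the sum of the functions $\bar a_\beta$ over the whole infinite truss $\mathscr S$, for $h=1$ and $K_x=1$. It has compact support and only depends on $N$. The supports of its terms have bounded overlap, and $k_\beta\ell_\beta\leq Ct_j$ on level $j$. So by \eqref{cost},
\[
\int\Phi_N(A)\,dx\leq C\sum_{\beta\in\mathscr S}\ell_\beta<\infty.
\]
We have $a_m\leq\alpha+a'_m+a''_m$, where
\[
a'_m:=\sum_xK_x\,A\Big({\cdot-x\over h}\Big),
\]
and $a''_m$ is the sum of the $\bar a_\beta$ over the wires, the bars of $\mathscr N$ and the springs, with $\max_{\mathscr K}\omega_\nu$ in place of $\omega_\nu(Q)$.

The terms of $a'_m$ have bounded overlap. By \eqref{submult}, Jensen's inequality and \eqref{st2}, $\into\Phi(a'_m)\,dx$ is bounded independently of $m$. Next, for $L>0$, the function $a'_m$ is the sum of a function bounded by $CL^2$ and of a function whose integral is at most
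\[
\|A\|_{L^1}\sum_{K_x>L}h^NK_x+\|(A-L)^+\|_{L^1}\sum_xh^NK_x.
\]
The functions $b'$ converge to $b$ in $L^1(\Om)$ as $m\to\infty$, so they are equi-integrable, and so are their means over the cells. Hence the last quantity tends to zero as $L\to\infty$, uniformly in $m$. Thus $a'_m$ is equi-integrable.

Finally, let $J\to\infty$, all the earlier parameters being fixed. By \eqref{cost}, $a''_m$ tends to zero in $L^1(\Om)$, while $\Phi_N(a''_m)$ remains bounded in $L^1(\Om)$. For any $s>0$ there is $C_s$ with $\Phi(t)\leq C_s\,t+s\,\Phi_N(t)$ for all $t\geq0$. So $\Phi(a''_m)$ also tends to zero in $L^1(\Om)$. We take $J$ so large that $\into(a''_m+\Phi(a''_m))\,dx\leq1/m$. Then $a_m$ is equi-integrable, and $\Phi(a_m)$ is bounded in $L^1(\Om)$ by \eqref{submult}. \hfill$\Box$

\subsection{The limit case: $\Phi=\Phi_N$}

The assumption $\Phi=o(\Phi_N)$ was only needed in the last paragraph above. Without it the conclusion is reversed.

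\begin{Thm}\label{thmloc}
Let $\Om$ be a bounded open set of $\RR^N$, $N\geq3$, and let $M\geq1$. Let $\AA_n$ be an equi-coercive sequence such that $\Phi_N(|\AA_n|)$ is bounded in $L^1(\Om)$, and assume that $F_{\AA_n}$ $\Gamma$-converges to $F$. Then there exists a tensor-valued function $\AA$, with $\Phi_N(|\AA|)\in L^1(\Om)$, such that
\begin{equation}\label{local}
F(u)\geq\into\AA Du:Du\,dx,\quad\forall\,u\in H^1_0(\Om)^M,
\end{equation}
with equality whenever $Du\in L^\infty(\Om)^{M\times N}$.
\end{Thm}

\begin{Rem}
No equi-integrability of $\Phi_N(|\AA_n|)$ is assumed. For $N\geq4$ and $\rho=(N-1)/2$, equality in \eqref{local} extends to $W_0^{1,2\rho/(\rho-1)}(\Om)^M$ by density and lower semicontinuity. This is the conclusion of Theorem~1.3 of \cite{BrCa}, at the exponent which is excluded there. We do not claim that $F$ is local on its whole domain.
\end{Rem}

\begin{Lem}\label{lemcut}
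Let $B:=B(x_0,2r)$, and let $a\geq0$ satisfy $\int_B\Phi_N(a)\,dx\leq L\,|B|$. Then there is a Lipschitz function $\psi$ with $1_{B(x_0,r)}\leq\psi\leq1_B$, such that
\[
\int_Ba\,|w|^2|\nabla\psi|^2\,dx\leq C_L\int_B\big(|Dw|^2+r^{-2}|w|^2\big)\,dx,\quad\forall\,w\in H^1(B)^M.
\]
\end{Lem}

\begin{proof}
By scaling we may take $x_0=0$ and $r=1$. The set $G$ of the radii $s\in(1,2)$ with $\int_{\{|x|=s\}}\Phi_N(a)\leq2L|B|$ has measure at least $1/2$. For almost every $s\in G$,
\[
\int_{\{|x|=s\}}a\,|w|^2\leq C_L\int_{\{|x|=s\}}\big(|Dw|^2+|w|^2\big).
\]
If $N\geq4$, this follows from H\"older's inequality and the imbedding of $H^1$ of the sphere into $L^{2(N-1)/(N-3)}$. If $N=3$, it follows from $a\,t\leq\Phi_3(a)+\exp t$ and from Trudinger's inequality \cite{Tru}, which bounds $\int\exp(c_0|w|^2)$ on the unit ball of $H^1$ of the two-dimensional sphere, for some $c_0>0$. It remains to take $\psi(x):=|G\cap(|x|,\infty)|/|G|$.
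\end{proof}

\noindent{\bf Proof of Theorem~\ref{thmloc}.}

\smallskip\noindent
{\it First step: Definition of $\AA$.}

\smallskip\noindent
For a dyadic cube $Q\Subset\Om$ and $\xi\in\RR^{M\times N}$, consider the quadratic form
\[
m_n(Q,\xi):=\min_{w\in H^1_0(Q)^M}\int_Q\AA_n(\xi+Dw):(\xi+Dw)\,dx.
\]
Along a subsequence, $|\AA_n|$ converges weakly in $L^1(\Om)$ to some $b$ with $\Phi_N(b)\in L^1(\Om)$, $\Phi_N(|\AA_n|)$ converges weakly-$*$ to a measure $\Lambda$, and $m_n(Q,\xi)$ converges to some $m(Q,\xi)$ for all $Q$ and $\xi$.

We have $0\leq m(Q,\xi)\leq|\xi|^2\int_Qb$, and $m(Q,\xi)$ is at most the sum of its values over the $2^N$ children of $Q$. So the ratios $m(Q,\xi)/|Q|$ form a uniformly integrable submartingale on each dyadic cube. By the martingale convergence theorem there is a tensor-valued function $\AA$, with $|\AA|\leq b$, such that
\begin{equation}\label{mart}
\lim_{Q\ni x,\ |Q|\to0}{m(Q,\xi)\over|Q|}=\AA(x)\xi:\xi\ \mbox{ a.e.},\qquad m(Q,\xi)\leq\int_Q\AA\xi:\xi\,dx.
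\end{equation}

\noindent
{\it Second step: The upper bound.}

\smallskip\noindent
Let $u\in H^1_0(\Om)^M$ have a bounded gradient. Let $\xi_h$ be equal to the mean of $Du$ on each dyadic cube $Q\Subset\Om$ of side $h$, and to zero elsewhere. Let $w_n$ be the sum over these cubes of the minimizers in $m_n(Q,\xi_h)$. By \eqref{mart},
\[
\limsup_{n\to\infty}F_{\AA_n}(u+w_n)^{1/2}\leq\Big(\into\AA\xi_h:\xi_h\,dx\Big)^{1/2}+\Big(\into b\,|Du-\xi_h|^2\,dx\Big)^{1/2}.
\]
By equi-coercivity and Poincar\'e's inequality in each cube, a subsequence of $w_n$ converges in $L^2(\Om)^M$ to some $w^h$ of norm $O(h)$. So the right-hand side bounds $F(u+w^h)^{1/2}$. Let $h\to0$. Dominated convergence and the lower semicontinuity of $F$ give $F(u)\leq\into\AA Du:Du\,dx$.

\medskip\noindent
{\it Third step: The lower bound.}

\smallskip\noindent
Let $F(u)<\infty$, and let $u_n\to u$ in $L^2(\Om)^M$ with $F_{\AA_n}(u_n)\to F(u)$. Along a subsequence, $\AA_nDu_n:Du_n$ and $|Du_n|^2$ converge weakly-$*$ to measures $\mu$ and $\nu$. Denote by $\mu',\nu',\Lambda'$ the densities of the absolutely continuous parts. Almost every $x_0$ satisfies \eqref{mart}, is a Lebesgue point of $\mu',\nu',\Lambda',b$ and an $L^2$-Lebesgue point of $Du$, and is a point of zero density for the singular parts of the three measures. Since $\mu(\Om)\leq F(u)$, it is enough to prove at such a point that
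\begin{equation}\label{density}
\AA(x_0)\xi:\xi\leq\mu'(x_0),\quad\mbox{where }\xi:=Du(x_0).
\end{equation}

Fix $0<8\delta<\eta<1/8$ and $L:=\Lambda'(x_0)+1$. Let $Q\ni x_0$ be a dyadic cube of side $h$, and let $d(x)$ be the distance from $x$ to the complement of $Q$. Consider the points $x_i$ of a grid of mesh $\delta h/N$ such that $B_i:=B(x_i,2\delta h)\subset Q$. The balls $B_i$ have bounded overlap, and the balls $B(x_i,\delta h)$ cover $\{d\geq\eta h/2\}$. If $h$ is small and then $n$ is large, the mean of $\Phi_N(|\AA_n|)$ over each $B_i$ is at most $L$. Let $\psi_i$ be given by Lemma~\ref{lemcut} in $B_i$ for $a=|\AA_n|$.

Take a function $\varphi$ with values in $[0,1]$ and $|\nabla\varphi|\leq1/(\eta h)$, equal to $0$ on $\{d\leq\eta h\}$ and to $1$ on $\{d\geq2\eta h\}$. Define
\[
\varphi_n:={\sum_i\varphi(x_i)\,\psi_i\over\max\big(1,\sum_i\psi_i\big)}.
\]
This function vanishes on $\{d\leq\eta h/2\}$ and equals $1$ on $\{d\geq3\eta h\}$. On its support $\sum\psi_i\geq1$, and $|\varphi(x_i)-\varphi(x_j)|\leq4\delta/\eta$ when $B_i$ meets $B_j$. Therefore $|\nabla\varphi_n|\leq C(\delta/\eta)\sum_i|\nabla\psi_i|$.

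Let $l$ be the affine map with gradient $\xi$ which has the same mean as $u$ over $Q$, and let $w_n:=u_n-l$. Summing the estimates of Lemma~\ref{lemcut}, we get
\begin{equation}\label{cuterr}
\int_Q|\AA_n|\,|w_n|^2|\nabla\varphi_n|^2\,dx\leq{C_L\over\eta^2}\int_Q\big(\delta^2|Dw_n|^2+h^{-2}|w_n|^2\big)\,dx.
\end{equation}
Use $\varphi_nw_n$ as a competitor in $m_n(Q,\xi)$. Since $\xi+D(\varphi_nw_n)=\varphi_nDu_n+(1-\varphi_n)\,\xi+w_n\otimes\nabla\varphi_n$, we obtain with $G:=\{x\in\bar Q:d(x)\leq3\eta h\}$,
\[
\begin{array}{ll}
m_n(Q,\xi)\leq & \displaystyle\int_Q\AA_nDu_n:Du_n\,dx+3\int_G\big(\AA_nDu_n:Du_n+|\AA_n|\,|\xi|^2\big)\,dx\\ \noalign{\medskip}
& \displaystyle+\,3\int_Q|\AA_n|\,|w_n|^2|\nabla\varphi_n|^2\,dx.
\end{array}
\]
Insert \eqref{cuterr}, let $n\to\infty$, divide by $|Q|$ and let $h\to0$. By the Poincar\'e-Wirtinger inequality, $h^{-2}\int_Q|u-l|^2=o(|Q|)$. We thus find
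\[
\AA(x_0)\xi:\xi\leq\mu'(x_0)+C\eta\,\big(\mu'(x_0)+b(x_0)|\xi|^2\big)+C_L\,{\delta^2\over\eta^2}\,\big(\nu'(x_0)+|\xi|^2\big).
\]
The number $L$ does not depend on $\delta$ or $\eta$. Letting $\delta\to0$ and then $\eta\to0$ gives \eqref{density}. \hfill$\Box$

\section{Applications}

\subsection{The closure of general systems}

In a general system, the direction of a bar and the component of the unknown on which it acts can be chosen independently. Two unknowns are then enough to build a lever.

\begin{Thm}\label{thmsys}
Let $\Om$ and $\Phi$ be as in Theorem~\ref{thmclo}, and let $M\geq2$. Consider the equi-coercive sequences of tensors $\AA_n$ on $\RR^{M\times N}$ such that $|\AA_n|$ is equi-integrable and $\Phi(|\AA_n|)$ is bounded in $L^1(\Om)$. The $\Gamma$-limits of the corresponding $F_{\AA_n}$ are exactly the lower semicontinuous quadratic functionals, with domain in $H^1_0(\Om)^M$, which satisfy \eqref{voigt} for $\RR^M$-valued functions, with $Du$ in place of $e(u)$, for some $c>0$ and some $b\geq0$ with $\Phi(b)\in L^1(\Om)$.
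\end{Thm}

\begin{proof}
Necessity follows as in Remark~\ref{remeasy}. For the converse, we make the following changes in the lemmas. Denote by $(\mathsf e_i)$ the canonical basis of $\RR^M$.

\smallskip\noindent
{\it Bars.} Displacements take values in $\RR^M$, and rigid motions are replaced by constants. Each bar $\beta=[x,y]$ has a label $v_\beta\in\RR^M$, which is a unit vector, and $d_\beta(U):=(U_y-U_x)\cdot v_\beta$. The density $a_\beta|e(u)|^2$ is replaced by
\[
k_\beta\ell_\beta\Big(r_\beta^{1-N}\,1_{\beta+B(0,r_\beta)}\,\big(v_\beta\cdot Du\,\tau_\beta\big)^2+\sum_{z\in\{x,y\}}\max\big(|\cdot-z|,r_\beta\big)^{1-N}\,1_{B(z,R_z)}\,|Du|^2\Big),
\]
which is at most $\bar a_\beta|Du|^2$. Lemma~\ref{lemtruss} holds with the same proof, if we use the Poincar\'e-Wirtinger inequality in $(a)$ and omit the term with $\phi_\delta$ in \eqref{Utilde}.

\smallskip\noindent
{\it Links and sliders.} A link consists of two bars with the same label, meeting at a generic node. Let $v,n\in\RR^M$ satisfy $v\cdot n=1$. Join $z'$ to $z$ with the label $v/|v|$, and to ground nodes with $M-1$ labels spanning $n^\perp$. Then $U_{z'}=(U_z\cdot v)\,n$. This is \eqref{slider}, with $z'-z$ replaced by a vector $v$ at our disposal. So the proof of Lemma~\ref{lemnet} applies, with the variables $U_{o_i}\cdot\mathsf e_1$, and with labels in place of directions. Two nodes are forced to have the same displacement by $M$ links with labels $\mathsf e_1,\dots,\mathsf e_M$. We then say that they are tied.

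\smallskip\noindent
{\it The sensor.} In the lever, take a single node $g$ instead of $g_1,\dots,g_N$, and tie $g/4$ and the ground nodes to it. Use $v=\mathsf e_1$ and $v=\mathsf e_2$ in place of $\tau$ and $\tau'$. Then \eqref{lever} holds with $n:=\mathsf e_1+\dots+\mathsf e_M$ and $n':=\mathsf e_1+\la\,\mathsf e_2$, and \eqref{chain} follows as before. The wires have the label $\mathsf e_1$. Place one chain for each pair $(i,j)$ with $i\leq M$, $j\leq N$. Tie its node $g$ to $0$, and attach its node $q$ to $e_j$ as a slider with $v=\mathsf e_i$ and vector $n$, the ground nodes being tied to $0$. This chain reads $(U_{e_j}-U_0)\cdot\mathsf e_i$. So the sensor reads the full discrete gradient.

\smallskip
In Lemma~\ref{lemstress} the fields are no longer symmetric, and we take $\zeta_i:=D\psi_i$. The six steps of the proof of Theorem~\ref{thmclo} now apply, with the background density $\alpha|Du|^2$ and with $\xi_x(U)$ equal to the full discrete gradient.
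\end{proof}

\subsection{The optimal integrability condition}

We first restate a particular case of Theorem~\ref{thmclo} in terms of equations.

\begin{Cor}
Let $\Om$, $\CC$ and $\Phi$ be as in Theorem~\ref{thmclo}. Let $\mathcal L:H^1_0(\Om)^N\to H^{-1}(\Om)^N$ be any bounded symmetric coercive linear operator. Then there exist $\alpha>0$ and an equi-integrable sequence $a_n\in L^\infty(\Om)$, with $a_n\geq\alpha$ and $\Phi(a_n)$ bounded in $L^1(\Om)$, such that for every $f\in H^{-1}(\Om)^N$ the solutions of
\[
-\,\Div\big(a_n\,\CC\,e(u_n)\big)=f\ \mbox{ in }\Om,\qquad u_n\in H^1_0(\Om)^N,
\]
converge weakly in $H^1_0(\Om)^N$ to $\mathcal L^{-1}f$.
\end{Cor}

\begin{proof}
By Korn's inequality, $F(u):=\langle\mathcal Lu,u\rangle$ satisfies assertion $(iii)$ of Theorem~\ref{thmclo} with a constant $b$. For $f\in L^2(\Om)^N$ the conclusion is the convergence of minimizers. It extends to $H^{-1}(\Om)^N$ by density and equi-coercivity.
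\end{proof}

\begin{Exa}
Let $u,v\in C^\infty_c(\Om)^N$ be nonzero and have disjoint supports, and define
\[
F(w):=\into\CC\,e(w):e(w)\,dx+\Big(\into(u+v)\cdot w\,dx\Big)^2,\quad w\in H^1_0(\Om)^N.
\]
Then $F(u+v)>F(u)+F(v)$, so $F$ is not of the form \eqref{FA}, even on test functions. Yet it satisfies $(iii)$ for every subcritical $\Phi$. With $|Dw|^2$ in the first integral, the same example applies to any $M\geq2$.

Combining this with Theorem~\ref{thmloc}, we obtain the following answer, both in linear elasticity and for systems with $M\geq2$.
\begin{itemize}
\item If $N\geq4$, a bound on the coefficients in $L^\rho(\Om)$ guarantees that the limit is local on test functions if and only if $\rho\geq(N-1)/2$.
\item If $N=3$, a bound in $L\log^\theta L(\Om)$ guarantees it if and only if $\theta\geq1$.
\end{itemize}
In view of \cite{CaSb} and \cite{BrCa}, equi-integrability alone is thus sufficient, for $N\geq2$, exactly when $M=1$ or $N=2$.
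\end{Exa}

\begin{thebibliography}{99}\small

\bibitem{AAKT} S.~Armstrong, B.~Avelin, T.~Kuusi \& A.~Turpeinen: ``Coarse ellipticity and De Giorgi-Nash-Moser theory in the optimal range'', arXiv:2610.11879.

\bibitem{BeSc} P.~Bella \& M.~Sch\"affner: ``Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations'', {\em Comm. Pure Appl. Math.}, {\bf 74} (2021).

\bibitem{BeBo} M.~Bellieud \& G.~Bouchitt\'e: ``Homogenization of elliptic problems in a fiber reinforced structure. Nonlocal effects'', {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, {\bf 26} (1998).

\bibitem{BrCE} M.~Briane \& M.~Camar-Eddine: ``Homogenization of two-dimensional elasticity problems with very stiff coefficients'', {\em J. Math. Pures Appl.}, {\bf 88} (2007).

\bibitem{BrCa14} M.~Briane \& J.~Casado-D\'iaz: ``Homogenization of systems with equi-integrable coefficients'', {\em ESAIM: COCV}, {\bf 20} (2014).

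\bibitem{BrCa} M.~Briane \& J.~Casado-D\'iaz: ``A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian'', {\em J. Differential Equations}, {\bf 260} (2016); arXiv:1501.02152.

\bibitem{BCLP} M.~Briane, J.~Casado-D\'iaz, M.~Luna-Laynez \& A.~Pallares-Mart\'in: ``Homogenization of equi-coercive nonlinear energies defined on vector-valued functions, with non-uniformly bounded coefficients'', arXiv:1609.05671.

\bibitem{CESe1} M.~Camar-Eddine \& P.~Seppecher: ``Closure of the set of diffusion functionals with respect to the Mosco-convergence'', {\em Math. Models Methods Appl. Sci.}, {\bf 12} (2002).

\bibitem{CESe2} M.~Camar-Eddine \& P.~Seppecher: ``Determination of the closure of the set of elasticity functionals'', {\em Arch. Ration. Mech. Anal.}, {\bf 170} (2003).

\bibitem{CaSb} L.~Carbone \& C.~Sbordone: ``Some properties of $\Gamma$-limits of integral functionals'', {\em Ann. Mat. Pura Appl.}, {\bf 122} (1979).

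\bibitem{Dal} G.~Dal Maso: {\em An Introduction to $\Gamma$-Convergence}, Birkh\"auser, Boston, 1993.

\bibitem{DeG} E.~De Giorgi: ``Un esempio di estremali discontinue per un problema variazionale di tipo ellittico'', {\em Boll. Un. Mat. Ital.} (4), {\bf 1} (1968).

\bibitem{FoMu} I.~Fonseca \& S.~M\"uller: ``Quasi-convex integrands and lower semicontinuity in $L^1$'', {\em SIAM J. Math. Anal.}, {\bf 23} (1992).

\bibitem{MiSe} G.W.~Milton \& P.~Seppecher: ``Realizable response matrices of multi-terminal electrical, acoustic and elastodynamic networks at a given frequency'', {\em Proc. R. Soc. A}, {\bf 464} (2008).

\bibitem{MuTa} F.~Murat \& L.~Tartar: ``H-convergence'', in {\em Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, Boston, 1997.

\bibitem{PiSe} C.~Pideri \& P.~Seppecher: ``A second gradient material resulting from the homogenization of an heterogeneous linear elastic medium'', {\em Contin. Mech. Thermodyn.}, {\bf 9} (1997).

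\bibitem{Spa} S.~Spagnolo: ``Sulla convergenza di soluzioni di equazioni paraboliche ed ellittiche'', {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, {\bf 22} (1968).

\bibitem{Tru} N.S.~Trudinger: ``On imbeddings into Orlicz spaces and some applications'', {\em J. Math. Mech.}, {\bf 17} (1967).

\bibitem{Zhi} V.V.~Zhikov: ``On Lavrentiev's phenomenon'', {\em Russian J. Math. Phys.}, {\bf 3} (1995).

\end{thebibliography}
\end{document}
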